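\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2.8cm]{geometry}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{0.3em}{-.5em}{$\bullet$ \ \normalfont\itshape}}
\makeatother

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{{\bf A}}
\newcommand{\rd}{\,{\mathrm d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title[The magnetic Laplacian of a straight wire]{On the bottom of the spectrum of the magnetic Laplacian of a straight wire: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

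\begin{document}

\begin{abstract}
The magnetic Laplacian associated with a steady current in an infinite straight wire has spectrum $[0,+\infty)$. Bruneau and Popoff expanded its band functions near $0$, and gave conditions under which an electric potential creates infinitely many, or only finitely many, negative eigenvalues. We give short, mutually independent proofs of their three theorems. The finiteness theorem follows from a Hardy inequality, obtained by one integration by parts, and from Rellich's theorem, with no analysis of the band functions. The same proof covers a larger class of potentials and gives the critical decay rate, which they had left open.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and earlier work}

\paragraph{The model}
Let $(x,y,z)\in\R^3$, $r:=\sqrt{x^2+y^2}$ and $\langle t\rangle:=\sqrt{1+t^2}$. A steady current along the $z$ axis produces an azimuthal magnetic field of strength $1/r$, with vector potential $\bA:=(0,0,\log r)$. The hamiltonian $H_\bA=(-i\nabla-\bA)^2$ is the self-adjoint operator in $L^2(\R^3)$ associated with the closure of the form
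$$Q(u):=\int_{\R^3}|\nabla_{x,y}u|^2+|\Pi u|^2,\qquad \Pi:=-i\partial_z-\log r,\qquad u\in C_0^\infty(\R^3).$$
Yafaev \cite{Y03,Y08} showed that its spectrum is $[0,+\infty)$.

Throughout, $V$ is a real function such that $V(H_\bA+1)^{-1}$ is compact. This holds for instance if $V$ is bounded and tends to $0$ at infinity, see \cite[Section 2]{AHS}. Then $H_\bA-V$ is self-adjoint on $\dom H_\bA$ and bounded from below, and by Weyl's theorem its negative spectrum is discrete. The question is whether this spectrum is finite.

\paragraph{The approach through band functions}
Bruneau and Popoff \cite{BP} studied this question by a semi-classical analysis of the band functions of $H_\bA$. Their central result is a finiteness theorem which applies to some potentials for which $-\Delta-V$ has infinitely many negative eigenvalues. Since infinitely many band functions accumulate at $0$, their proof needs Agmon estimates and a lower bound on the band functions, both uniform in the quantum numbers. These are then used to estimate the Hilbert--Schmidt norm of the low energy part of a Birman--Schwinger operator. The theorem is restated with the same hypotheses in \cite[Section 6.2]{P}, and we know of no other proof. Related band functions are studied by quasi-modes in \cite{G}.

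\paragraph{Lower bounds by the magnetic field}
We use instead the inequality $H_\bA\geq\frac16\jr^{-1}$. It is a variant of the commutator estimate of Avron, Herbst and Simon \cite{AHS}. Lower bounds in terms of the strength of a field of variable direction go back to Helffer and Mohamed \cite{HM}, Shen \cite{Sh}, and Balinsky, Laptev and Sobolev \cite{BLS}; see the discussion in \cite{EP}. For the wire, whose field is singular on the axis, we prove the inequality directly. Deducing finiteness from compactness in the energy norm is an idea of Birman \cite{Bi}, and magnetic Hardy inequalities have been used to count eigenvalues in dimension two, for example in \cite{Ko}.

For the band functions we combine virial identities with the Feynman--Hellmann formula. This is a classical way of computing perturbation series without wave functions, due to Swenson and Danforth \cite{SD}. Our contribution is to see that these elementary tools suffice for all three theorems of \cite{BP}.

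\subsection{Main results}
Fourier transformation in $z$ and in the angle decomposes $H_\bA$ into the operators
$$g_m(k):=-\frac1r\partial_r r\partial_r+\frac{m^2}{r^2}+(\log r-k)^2,\qquad (m,k)\in\Z\times\R,$$
in $L^2(\R_+,r\rd r)$, defined by closing their forms on $C_0^\infty(\R_+)$. They have compact resolvent, and their eigenvalues $\lambda_{m,1}(k)<\lambda_{m,2}(k)<\dots$ are the band functions. The theorems below carry the same numbers as in the arXiv version of \cite{BP}.

\begin{theo}\label{thm1}
Fix $m\in\Z$ and $n\geq1$. As $k\to+\infty$,
$$\lambda_{m,n}(k)=(2n-1)e^{-k}+\Big(m^2-\frac14-\frac{n(n-1)}2\Big)e^{-2k}+O(e^{-5k/2}).$$
\end{theo}

The sign of the second term is that of \cite[Proposition 2.2]{BP}; it is misprinted in \cite[Theorem 1.1]{BP}.

\begin{theo}\label{thm2}
Let $V\geq\jr^{-\alpha}v(z)$ with $\alpha>0$, and assume one of the following:
\begin{itemize}
\item[(i)] $\alpha<\frac12$, $v\in L^1(\R)$ and $\int_\R v>0$;
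\item[(ii)] $v(z)\geq c\langle z\rangle^{-\gamma}$ with $c,\gamma>0$ and $\alpha+\frac\gamma2<1$.
\end{itemize}
Then $H_\bA-V$ has infinitely many negative eigenvalues, and they accumulate at $0$.
\end{theo}

\begin{theo}\label{thm3}
Let $V\leq\jr^{-\alpha}v(z)$ with $0\leq v\in L^p(\R)$, $1\leq p<\infty$ and
$$\alpha>1-\frac1{2p}.$$
Then $H_\bA-V$ has finitely many negative eigenvalues.
\end{theo}

Theorem 1.3 of \cite{BP} is the case $\alpha>1$, $p\in[1,2]$. The wider range closes the gap between the exponents in the two theorems, which is raised as an open question after \cite[Corollary 1.4]{BP}.

\begin{cor}\label{cor1}
Let $\alpha,\gamma,c,C>0$ and $c\leq \jr^{\alpha}\langle z\rangle^{\gamma}V\leq C$. Put $\alpha_c:=\max(\frac12,1-\frac\gamma2)$. The negative spectrum of $H_\bA-V$ is infinite if $\alpha<\alpha_c$ and finite if $\alpha>\alpha_c$.
\end{cor}
\begin{proof}
If $\gamma>1$, apply Theorem \ref{thm2}(i), and Theorem \ref{thm3} with $p=1$. If $\gamma\leq1$, apply Theorem \ref{thm2}(ii), and Theorem \ref{thm3} with $p$ slightly larger than $1/\gamma$.
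\end{proof}

The value of $\alpha_c$ has a simple meaning. At distance $r$ from the wire the lowest Landau level is $1/r$ and the magnetic length is $\sqrt r$. What matters is whether the mean of $V$ over $|z|\leq\sqrt r$ is larger or smaller than $1/r$.

\subsection{Organisation of the article}
Sections \ref{S2}, \ref{S3} and \ref{S4} prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} respectively. Each section can be read alone, and none uses a result of \cite{BP}.

\section{The 1d fiber operators at low energy}\label{S2}
We show that each band function satisfies a Riccati equation up to a small error, and we integrate this equation. The indices $(m,n)$ are fixed, and constants may depend on them.

\subsection{Semi-classical setting}
Put $h:=e^{-k}$ and $s:=\log r-k$. Then $\mu(h):=\lambda_{m,n}(k)$ is the $n$-th eigenvalue of the form
$$\gq_h(f):=\int_\R\big(h^2|f'|^2+h^2m^2|f|^2+s^2e^{2s}|f|^2\big)\rd s\quad\text{in }L^2(\R,e^{2s}\rd s).$$
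A real normalized eigenfunction $u$ is smooth and satisfies
\begin{equation}\label{ode}
h^2u''=Pu,\qquad P(s):=(s^2-\mu)e^{2s}+h^2m^2.
\end{equation}
We write $\E(F):=\int_\R F u^2e^{2s}\rd s$, so that $\E(1)=1$.

The eigenvalues of $g_m(k)$ are simple, because $r=+\infty$ is in the limit point case. Moreover $g_m(k)=g_m(0)-2k\log r+k^2$, and $\log r$ is form-bounded with respect to $g_m(0)$ with relative bound $0$. By analytic perturbation theory \cite[Section VII.4]{Ka}, $\lambda_{m,n}$ is analytic and its derivative is the expectation of $\partial_kg_m(k)=-2s$. This Feynman--Hellmann formula reads
\begin{equation}\label{FH}
h\mu'(h)=2\E(s).
\end{equation}

\subsection{Leading order and moments}
The two lemmas of this subsection use standard localization arguments, cf.\ \cite{Si}.

\begin{lem}\label{Llead}
We have $\mu(h)/h\to2n-1$ as $h\to0$.
\end{lem}
\begin{proof}
We compare $\gq_h$ with the harmonic oscillator $\int(h^2|f'|^2+s^2|f|^2)\rd s$ in $L^2(\R,\mathrm ds)$, whose $n$-th eigenvalue is $(2n-1)h$. Fix $\delta>0$ and $\chi\in C_0^\infty((-\delta,\delta),[0,1])$ equal to $1$ near $0$. Let $\ga$ be either form and $\|\cdot\|$ the corresponding norm. Since $1-\chi^2\leq Cs^2$, and by the triangle inequality,
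$$\|\chi f\|^2\geq\|f\|^2-C\ga(f),\qquad \ga(\chi f)^{1/2}\leq\ga(f)^{1/2}+Ch\|f\|.$$
Suppose that the $n$-th eigenvalue $\nu$ of $\ga$ is $O(h)$. For small $h$, multiplication by $\chi$ then maps the span of the first $n$ eigenfunctions onto an $n$-dimensional space on which the Rayleigh quotient of $\ga$ is at most $\nu+O(h^{3/2})$. On functions supported in $(-\delta,\delta)$, each of the two Rayleigh quotients is at most $e^{4\delta}$ times the other, plus $O(h^2)$. The min-max principle, applied first in one direction and then in the other, gives
$$\mu\leq e^{4\delta}(2n-1)h+O(h^{3/2}),\qquad (2n-1)h\leq e^{4\delta}\mu+O(h^{3/2}).$$
Divide by $h$, let $h\to0$, and then let $\delta\to0$.
\end{proof}

\begin{lem}\label{Lmom}
Let $\sigma:=\min(|s|,1)$. For each integer $j\geq0$ we have $\E(s^2\sigma^j)=O(h^{1+j/2})$.
\end{lem}
\begin{proof}
For $j=0$ use $\E(s^2)\leq\mu=O(h)$. Let $j=2l\geq2$ and $\chi:=\sigma^l$. Testing the eigenvalue equation against $\chi^2u$ gives $\gq_h(\chi u)=\mu\E(\chi^2)+h^2\int\chi'^2u^2\rd s$. As $\chi'$ is supported in $[-1,1]$, we get
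$$\E(s^2\sigma^{2l})\leq\mu\,\E(\sigma^{2l})+e^2l^2h^2\,\E(\sigma^{2l-2}).$$
Since $\sigma^2\leq s^2$, the claim for even $j$ follows by induction. The Cauchy--Schwarz inequality gives it for odd $j$.
\end{proof}

\subsection{A virial identity and proof of Theorem \ref{thm1}}
By \eqref{ode}, the function $w:=u^2$ satisfies $h^2w'''=4Pw'+2P'w$. Multiplying by $f\in C_0^\infty(\R)$ and integrating by parts, we get $\int(f'P+\frac12fP'-\frac14h^2f''')w\rd s=0$. With $g:=f+f'$, this is
\begin{equation}\label{vir}
\E(sf+s^2g)=\mu\,\E(g)+h^2\,\E\big(e^{-2s}(\tfrac14f'''-m^2f')\big).
\end{equation}
We make two choices of $f$, both independent of $h$, and bound the errors by Lemma \ref{Lmom}.

First let $f=1$ near $0$. On all of $\R$ we have $sf+s^2g=s+s^2+O(s^2\sigma^2)$ and $g=1+O(s^2)$. Hence
\begin{equation}\label{v1}
\E(s)+\E(s^2)=\mu+O(h^2).
\end{equation}
In particular $\E(s)=O(h)$.

Next let $f=1-\frac s2+\frac{s^2}6-\frac{s^3}{24}$ near $0$. This is a Taylor polynomial of $(1-e^{-s})/s$, which solves $sf+s^2g=s$. On all of $\R$ we have
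\begin{gather*}
sf+s^2g=s+O(s^2\sigma^3),\qquad g=\tfrac12-\tfrac s6+\tfrac{s^2}{24}+O(s^2\sigma),\\
e^{-2s}(\tfrac14f'''-m^2f')=\tfrac{m^2}2-\tfrac1{16}+O(|s|).
\end{gather*}
Since $\E(|s|)\leq\E(s^2)^{1/2}=O(h^{1/2})$, twice the identity \eqref{vir} becomes
\begin{equation}\label{v2}
2\E(s)=\mu\big(1-\tfrac13\E(s)+\tfrac1{12}\E(s^2)\big)+\big(m^2-\tfrac18\big)h^2+O(h^{5/2}).
\end{equation}

By \eqref{v2} and \eqref{v1}, both $\E(s)$ and $\E(s^2)$ equal $\mu/2+O(h^2)$. We insert this in the right-hand side of \eqref{v2} and use \eqref{FH}:
$$h\mu'=\mu-\tfrac18\mu^2+\big(m^2-\tfrac18\big)h^2+O(h^{5/2}).$$
In terms of $\eta(h):=\mu(h)/h$, this is the Riccati equation
$$\eta'=m^2-\tfrac18-\tfrac18\eta^2+O(h^{1/2}).$$
By Lemma \ref{Llead}, $\eta(0^+)=2n-1$. Thus $\eta'$ is bounded near $0$, and $\eta=2n-1+O(h)$. Therefore
$$\eta'=m^2-\tfrac18-\tfrac18(2n-1)^2+O(h^{1/2})=m^2-\tfrac14-\tfrac{n(n-1)}2+O(h^{1/2}).$$
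Integrating from $0$ to $h$ and multiplying by $h$ proves Theorem \ref{thm1}. \qed

\section{Trial functions and infinitely many negative eigenvalues}\label{S3}
We prove Theorem \ref{thm2}. As in \cite[Section 3]{BP}, we use trial functions with momentum $k$ along the wire, placed near $r=e^k$. A bump function can play the role that the eigenfunctions of $g_m(k)$ play there.

Fix a real $\chi\in C_0^\infty((-1,1))$ with $\chi(0)=1$. For $R\geq4$ put
$$u_R:=e^{iz\log R}\,\chi\Big(\frac{r-R}{\sqrt R}\Big)\chi\Big(\frac z{\sqrt R}\Big).$$
The support of $u_R$ has volume $O(R^2)$, and on it $|\log r-\log R|\leq2R^{-1/2}$. Hence $|\nabla_{x,y}u_R|+|\Pi u_R|\leq CR^{-1/2}$, and
$$Q(u_R)\leq CR.$$
In case (ii) we may assume $v=c\langle z\rangle^{-\gamma}$. In both cases
$$\int_{\R^3}V|u_R|^2\geq 2\pi\int_0^\infty\jr^{-\alpha}\chi\Big(\frac{r-R}{\sqrt R}\Big)^2r\rd r\ \int_\R v(z)\chi\Big(\frac z{\sqrt R}\Big)^2\rd z.$$
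The integral in $r$ is bounded from below by a positive multiple of $R^{3/2-\alpha}$. The integral in $z$ tends to $\int v>0$ in case (i), by dominated convergence. In case (ii) it is bounded from below by a positive multiple of $R^{(1-\gamma)/2}$. For large $R$, the product is thus at least $c'R^{3/2-\alpha}$ or $c'R^{2-\alpha-\gamma/2}$ respectively, with $c'>0$. By hypothesis the exponent exceeds $1$, so $Q(u_R)-\int V|u_R|^2<0$ for large $R$.

The functions $u_{4^j}$ have disjoint supports. For large $j$ they therefore span an infinite-dimensional space on which the form of $H_\bA-V$ is negative definite. By the min-max principle there are infinitely many negative eigenvalues. They accumulate at $0$, since the negative spectrum is discrete and bounded from below. \qed

\section{Finitely many negative eigenvalues for short range potentials}\label{S4}
We prove Theorem \ref{thm3}. It suffices to check the two lemmas below for $u\in C_0^\infty(\R^3)$, as they extend to $\dom Q$ by Fatou's lemma.

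\subsection{A Hardy inequality}
\begin{lem}\label{LHardy}
For all $u\in\dom Q$ we have $\displaystyle\int_{\R^3}\frac{|u|^2}{\jr}\leq6\,Q(u)$.
\end{lem}
\begin{proof}
Let $w\in C_0^\infty(\R^2)$ be the Fourier transform of $u$ in $z$ at frequency $k$, and let $s:=\log r-k$. The vector field $X:=(x,y)/\jr$ satisfies
$$|X|\leq1,\qquad X\cdot\nabla s=\frac1{\jr},\qquad 0\leq\dive X\leq\frac2{\jr}.$$
The integral of $\dive(s|w|^2X)$ over $\R^2$ vanishes, since $sX\to0$ at the origin. Hence
\begin{align*}
\int_{\R^2}\frac{|w|^2}{\jr}&=-\int_{\R^2}s\big(2\re(\overline w\,X\cdot\nabla w)+|w|^2\dive X\big)\\
&\leq\int_{\R^2}2|sw|\,|\nabla w|+2|sw|\frac{|w|}{\jr}\ \leq\ \int_{\R^2}|\nabla w|^2+3|sw|^2+\frac{|w|^2}{2\jr}.
\end{align*}
Absorb the last term and integrate in $k$. The Fourier transform turns $\Pi$ into multiplication by $-s$, so Plancherel's theorem gives the result.
\end{proof}

\subsection{Estimate along the lines parallel to the wire}
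\begin{lem}\label{Lline}
Let $1\leq p<\infty$, $\theta:=1-\frac1{2p}$ and $0\leq v\in L^p(\R)$. For all $u\in\dom Q$,
$$\int_{\R^3}\jr^{-\theta}v(z)|u|^2\leq6\,\|v\|_{L^p}\,Q(u).$$
\end{lem}
\begin{proof}
Fix $(x,y)\neq0$ and put $a:=\int|u|^2\rd z$ and $b:=\int|\Pi u|^2\rd z$. Since $\partial_z|u|^2=2\re(i\overline u\,\Pi u)$, we have $\sup_z|u|^2\leq\sqrt{ab}$. By H\"older's inequality,
$$\int_\R v|u|^2\rd z\leq\|v\|_{L^p}\big(\sup_z|u|^2\big)^{1/p}a^{1-1/p}\leq\|v\|_{L^p}\,a^\theta b^{1-\theta}.$$
Now use $\jr^{-\theta}a^\theta b^{1-\theta}\leq\theta a/\jr+(1-\theta)b$, integrate in $(x,y)$, and apply Lemma \ref{LHardy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
For $M\geq1$ let $\Omega:=\{r<M,\ |z|<M\}$. Let $v_M$ be equal to $v$ where $v>M$ or $|z|\geq M$, and to $0$ elsewhere. Since $\alpha>\theta$, distinguishing $r<M$ from $r\geq M$ gives
$$V\leq M\,{\bf 1}_\Omega+\jr^{-\theta}\big(v_M+M^{\theta-\alpha}v\big).$$
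The $L^p$ norm of $v_M+M^{\theta-\alpha}v$ tends to $0$ as $M\to\infty$. Fix $M$ so that it is at most $\frac1{12}$. By Lemma \ref{Lline},
$$\int_{\R^3}V|u|^2\leq M\|u\|_{L^2(\Omega)}^2+\tfrac12Q(u),\qquad u\in\dom H_\bA.$$

Let $F$ be the linear span of the eigenfunctions of $H_\bA-V$ with negative eigenvalues. Every $u\in F$ satisfies $Q(u)\leq\int V|u|^2$, and therefore
\begin{equation}\label{key}
Q(u)\leq2M\|u\|^2_{L^2(\Omega)}.
\end{equation}
By \eqref{key} and Lemma \ref{LHardy}, restriction to $\Omega$ is injective on $F$. Next, we have $|\nabla u|\leq|(-i\nabla-\bA)u|+|u\log r|$ and $\log r\in L^6(\Omega)$. So H\"older's inequality and \eqref{key} give
$$\|u\|_{W^{1,3/2}(\Omega)}\leq C\|u\|_{L^2(\Omega)},\qquad u\in F.$$
By the Rellich--Kondrachov theorem \cite[Theorem 6.3]{AF}, the embedding of $W^{1,3/2}(\Omega)$ in $L^q(\Omega)$ is compact for $1\leq q<3$, as $\Omega$ is a bounded Lipschitz domain of $\R^3$. Taking $q=2$, we see that $F$ contains no infinite sequence that is orthonormal in $L^2(\Omega)$. Hence $\dim F<\infty$. \qed

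\begin{thebibliography}{99}
\bibitem{AF} R. A. Adams, J. J. F. Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press, 2003.

\bibitem{AHS} J. Avron, I. Herbst, B. Simon, Schr\"odinger operators with magnetic fields. I. General interactions, \emph{Duke Math. J.} 45 (1978), 847--883.

\bibitem{BLS} A. Balinsky, A. Laptev, A. V. Sobolev, Generalized Hardy inequality for the magnetic Dirichlet forms, \emph{J. Stat. Phys.} 116 (2004), 507--521.

\bibitem{Bi} M. Sh. Birman, On the spectrum of singular boundary-value problems, \emph{Mat. Sb.} 55 (1961), 125--174.

\bibitem{BP} V. Bruneau, N. Popoff, On the ground state energy of the Laplacian with a magnetic field created by a rectilinear current, \emph{J. Funct. Anal.} 268 (2015), 1277--1307. Statements are numbered as in arXiv:1402.4693.

\bibitem{EP} T. Ekholm, F. Portmann, A magnetic contribution to the Hardy inequality, arXiv:1301.0709.

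\bibitem{G} P. Geniet, On a quantum Hamiltonian in a unitary magnetic field with axisymmetric potential, arXiv:1806.10479.

\bibitem{HM} B. Helffer, A. Mohamed, Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique, \emph{Ann. Inst. Fourier} 38 (1988), 95--112.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{Ko} H. Kova\v{r}\'{\i}k, Eigenvalue bounds for two-dimensional magnetic Schr\"odinger operators, arXiv:1103.5194.

\bibitem{P} N. Popoff, Magnetic fields and boundary conditions in spectral and asymptotic analysis, arXiv:1902.11143.

\bibitem{Sh} Z. Shen, Eigenvalue asymptotics and exponential decay of eigenfunctions for Schr\"odinger operators with magnetic fields, \emph{Trans. Amer. Math. Soc.} 348 (1996), 4465--4488.

\bibitem{Si} B. Simon, Semiclassical analysis of low lying eigenvalues. I. Nondegenerate minima: asymptotic expansions, \emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.

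\bibitem{SD} R. J. Swenson, S. H. Danforth, Hypervirial and Hellmann--Feynman theorems applied to anharmonic oscillators, \emph{J. Chem. Phys.} 57 (1972), 1734--1737.

\bibitem{Y03} D. Yafaev, A particle in a magnetic field of an infinite rectilinear current, \emph{Math. Phys. Anal. Geom.} 6 (2003), 219--230.

\bibitem{Y08} D. Yafaev, On spectral properties of translationally invariant magnetic Schr\"odinger operators, \emph{Ann. Henri Poincar\'e} 9 (2008), 181--207.
\end{thebibliography}

\end{document}
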